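\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\Large\bf A short proof of Gaussian fluctuations and moderate deviations
for eigenvalues of unitary invariant ensembles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
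\end{center}

\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.}
We give a short proof of D.~Zhang's central limit theorems and moderate
deviation principles for individual eigenvalues of unitary invariant
ensembles with Freud-type or uniformly convex potentials. It rests on one
integration by parts and on the fact that, whatever the weight, the trace of
the resolvent at $z$ has variance at most $1/(4(\im z)^2)$. No asymptotics of
orthogonal polynomials and no rigidity estimates are needed. One computation
covers the bulk, the edge and both classes of potentials. We also determine
exactly when the explicit edge centering in the original statement is valid,
and correct it in the remaining range.}
\end{quote}

\section{Introduction and main results}

Let $x_1<\dots<x_n$ be the eigenvalues of a random Hermitian matrix $M$ with
law proportional to $e^{-n\,\mathrm{Tr}\,V(M)}dM$. Their joint density is
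\begin{equation}\label{UE}
 \frac1{Z_n}\prod_{i<j}(x_i-x_j)^2\prod_{k=1}^n e^{-nV(x_k)}.
\end{equation}
We write $\PP$ for this law and study $x_k$ when $k\to\infty$ and
$n-k\to\infty$.

For the Gaussian Unitary Ensemble (GUE), where $V(x)=2x^2$, Gustavsson
\cite{G05} proved that $x_k$ is asymptotically normal, and D\"oring and
Eichelsbacher \cite{DE13,DE13.2} found its moderate deviations. Zhang \cite{Z}
extended these results to the two classes of potentials below, by a
Riemann--Hilbert analysis of the Christoffel--Darboux kernel.

Other proofs cover parts of the central limit theorem. For the bulk see
Lubinsky \cite{L16} and Landon and Sosoe \cite{LS20}. Bourgade, Erd\H{o}s and
Yau \cite{BEY14} treat the first $n^{2/5-c}$ eigenvalues at an edge by
comparison with the Gaussian case. The work closest to ours is that of
Bourgade, Mody and Pain \cite{BMP22}, who handle all $\beta$-ensembles with a
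fixed one-cut regular potential, for indices at least a power of $n$ away from
the edges. They derive an optimal local law from the whole hierarchy of loop
equations, deduce rigidity under tilted measures, and then apply Johansson's
method \cite{J98}. We show that for \eqref{UE} the hierarchy and the rigidity
estimates can be replaced by a three-line lemma, and that the moderate
deviations then come from the same computation.

As in \cite{Z}, the potential is of one of two kinds. Put
$A_j=\prod_{i=1}^j\frac{2i-1}{2i}$, $A_0=1$.

$(i)$ Freud-type: $V(x)=n^{-1}Q(c_nx+d_n)$. Here $Q$ is a fixed real
polynomial of degree $2m$ with leading coefficient $1/(mA_m)$, and
$d_n\pm c_n$ are its $n$-th Mhaskar--Rakhmanov--Saff numbers.

$(ii)$ Uniformly convex: $V$ is a fixed real analytic function with
$\inf_\R V''>0$, normalized by an affine change of variable so that its
equilibrium measure has support $[-1,1]$.

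In both cases the normalization is expressed by the endpoint equations (see
\cite{D99,DKMVZ99})
\begin{equation}\label{MRS}
 \int_{-1}^1\frac{V'(y)\,dy}{\sqrt{1-y^2}}=0,\qquad
 \int_{-1}^1\frac{yV'(y)\,dy}{\sqrt{1-y^2}}=2\pi,
\end{equation}
and the equilibrium measure $\mu$ has on $[-1,1]$ the density
\begin{equation}\label{rho}
 \rho(x)=\frac{h(x)}{2\pi}\sqrt{1-x^2},\qquad
 h(x)=\frac1\pi\int_{-1}^1\frac{V'(x)-V'(y)}{x-y}\frac{dy}{\sqrt{1-y^2}}.
\end{equation}
Let $G(t)=\int_{-1}^t\rho$, and let $\tau_k=G^{-1}(k/n)$ be the classical
location of $x_k$.

\begin{theorem}[Bulk case]\label{Bulk}
Let $V$ be of Freud type or uniformly convex, fix $c\in(0,1/2)$, and set
\[
 X_{n,k}:=\frac{\sqrt{2\pi^2}\,n\rho(\tau_k)}{\sqrt{\log n}}\,(x_k-\tau_k).
\]

$(i)$ If $k\in[cn,(1-c)n]$, then $X_{n,k}\to N(0,1)$ in distribution.

$(ii)$ Let $k_1,\dots,k_p\in[cn,(1-c)n]$ satisfy
$k_i-k_{i+1}=n^{\theta_i+o(1)}$ with $0<\theta_i\le1$. Then
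$(X_{n,k_i})_{i\le p}\to N(0,\Lambda)$ in distribution, where
$\Lambda_{ii}=1$ and $\Lambda_{ij}=1-\max_{i\le l<j}\theta_l$ for $i<j$.
\end{theorem}

For the edge we use the quantities
\[
 \wt a(t):=\frac{1-G(t)}{(1-t)^{3/2}},\qquad
 \alpha_k:=\wt a(\tau_{n-k}),\qquad
 a_1:=\lim_{n\to\infty}\frac{\sqrt2}{3\pi}h(1).
\]
In the Freud case $a_1=\frac{2\sqrt2}{3\pi}\sum_{j<m}A_j/A_m$. For $\alpha>0$
set
\[
 Y_{n,k}(\alpha):=\frac{3\sqrt2\,\pi\alpha^{2/3}}{2}\,
 \frac{n^{2/3}k^{1/3}}{\sqrt{\log k}}
 \Big(x_{n-k}-1+\Big(\frac{k}{\alpha n}\Big)^{2/3}\Big).
\]
The choice $\alpha=\alpha_k$ centers $x_{n-k}$ exactly at $\tau_{n-k}$.

\begin{theorem}[Edge case]\label{Edge}
Let $V$ be of Freud type or uniformly convex.

$(i)$ If $k\to\infty$ and $k/n\to0$, then $\alpha_k\to a_1$, and
$Y_{n,k}(\alpha_k)\to N(0,1)$ in distribution.

$(ii)$ Let $k_1=n^{\vartheta+o(1)}$ and $k_{i+1}-k_i=n^{\theta_i+o(1)}$ with
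$0<\theta_i<\vartheta<1$. Then
$(Y_{n,k_i}(\alpha_{k_i}))_{i\le p}\to N(0,\Lambda)$ in distribution, where
$\Lambda_{ii}=1$ and
$\Lambda_{ij}=1-\vartheta^{-1}\max_{i\le l<j}\theta_l$ for $i<j$.

$(iii)$ These limits hold with $a_1$ in place of $\alpha_k$ if and only if
every index $k$ involved satisfies
\begin{equation}\label{cond}
 k(\alpha_k-a_1)=o(\sqrt{\log k}).
\end{equation}
It suffices that $k=\cO(n^{2/5})$ and, in the Freud case, also
$k=\cO(n^{1/(2m)})$.
\end{theorem}

\begin{remark}\label{false}
Theorem 1.2 of \cite{Z} is printed with $a_1$ for all $k=o(n)$. In that range
it is false: for the GUE and $k=\lfloor\sqrt n\rfloor$ we show below that
$Y_{n,k}(a_1)\to-\infty$ in probability. The argument in \cite{Z} works with
$\wt a$ and replaces it by $a_1$ at the end, and part $(iii)$ says when this
replacement is allowed. Thus Theorem \ref{Edge} contains every true case of the
printed statement and repairs the others. The exponent $2/5$ also appears in
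\cite{BEY14} and in remarks of \cite{Z}. The extra hypothesis
$\theta_i>\vartheta-1/(2m)$, imposed in \cite{Z} for Freud-type potentials, is
not needed.
\end{remark}

We say that real random variables $W_n$ satisfy the
$LDP(\gamma_n^2,x^2/2)$ if their laws obey the large deviation principle with
speed $\gamma_n^2$ and rate function $x^2/2$.

\begin{theorem}\label{MDP}
Let $V$ be of Freud type or uniformly convex.

$(i)$ (Bulk case.) If $k\in[cn,(1-c)n]$ and $1\ll\gamma_n\ll\sqrt{\log n}$,
then $\gamma_n^{-1}X_{n,k}$ satisfies the $LDP(\gamma_n^2,x^2/2)$.

$(ii)$ (Edge case.) Let $k\to\infty$, $k/n\to0$ and
$1\ll\gamma_n\ll\sqrt{\log k}$. Fix $\xi\in\R$. For large $n$ the equation
\begin{equation}\label{def-t}
 t=1-\Big(\frac{k}{\wt a(t)n}\Big)^{2/3}
 +\frac{\sqrt2}{3\pi\,\wt a(t)^{2/3}}
 \frac{\sqrt{\log k}}{n^{2/3}k^{1/3}}\,\gamma_n\xi
\end{equation}
has a unique solution in $(-1,1)$, equal to $\tau_{n-k}$ if $\xi=0$, and
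$\gamma_n^{-1}Y_{n,k}(\wt a(t))$ satisfies the $LDP(\gamma_n^2,x^2/2)$. The
same holds for $\gamma_n^{-1}Y_{n,k}(a_1)$ if and only if
$k(\alpha_k-a_1)=o(\gamma_n\sqrt{\log k})$.
\end{theorem}

Following \cite{J98}, we compute the Laplace transform of a linear statistic
by tilting the weight and solving the first loop equation for the tilted mean.
As in \cite{BMP22}, the statistic is the counting function, smoothed slightly
above the eigenvalue spacing. The main error in the loop equation is the
variance of the trace of the resolvent. Lemma \ref{Var} bounds it for
\emph{every} weight, so tilting costs nothing. A sign condition then solves the
equation at all scales at once.

Closing the loop equation with a determinantal variance bound is an idea of
Pastur and Shcherbina (see \cite{PS08}). Breuer and Duits \cite{BD16} obtained
a bound of the same order as ours under boundedness assumptions on the
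orthogonal polynomials; we have not seen the weight-free form stated. The
contour integral and the interpolation in Lemma \ref{Global} are standard
devices (cf.\ \cite{BG13,KS10}). The passage from counting functions to
eigenvalues is that of \cite{G05,DE13}.

The outside results we use are the determinantal formulas \eqref{det}, Wigner's
semicircle law, the first-order asymptotics of $c_n,d_n$, the continuity
theorem for Laplace transforms and the G\"artner--Ellis theorem.

Section \ref{Loop} contains the variance bound and the loop equation, which is
solved in Section \ref{Asy}. Theorems \ref{Bulk} and \ref{Edge} are proved in
Section \ref{Gauss}, and Theorem \ref{MDP} in Section \ref{Mod}. The Appendix
verifies the elementary properties of $\mu$.

\medskip
\noindent{\bf Notation.} Throughout, $n$ is large, and $C,c$ are positive
constants independent of $n$. We write $a\asymp b$ if $cb\le a\le Cb$, and
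$a\ll b$ if $a/b\to0$. For a complex random variable,
$\Var X=\E|X-\E X|^2$. We put
\[
 r_z(x)=\frac1{z-x},\quad s_\nu(z)=\int r_z\,d\nu,\quad
 S(z)=\sum_k r_z(x_k),\quad
 \cL(\phi)=\sum_k\phi(x_k)-n\int\phi\,d\mu .
\]
The centered counting function is $\cN(t)=\cL(\mathbf 1_{(t,\infty)})$.

\section{Loop equation approach}\label{Loop}

Let $R(z)=\sqrt{z^2-1}$ be the branch that is analytic off $[-1,1]$ with
$R(z)\sim z$ at infinity, and let $H=hR$. On $(-1,1)$ we take boundary values
from above, so that $H(t)=2\pi\ii\rho(t)$.

\begin{lemma}\label{Eq}
There is $\delta\in(0,1/2)$, independent of $n$, with the following
properties.

$(i)$ On $\Omega:=\{z:\dist(z,[-1,1])<4\delta\}$ the functions $V,h$ are
analytic, $c\le|h|\le C$ and $|h'|+|V''|\le C$. Moreover $h\ge c$ on $\R$, and
\begin{equation}\label{EL}
 V'-2s_\mu=H\qquad\text{on }(\Omega\cup\R)\setminus[-1,1].
\end{equation}

$(ii)$ At $z=t+\ii\eta$ with $|t|\le1$ and $0<\eta\le2\delta$,
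\begin{equation}\label{sign}
 |H|^2\asymp1-t^2+\eta,\qquad |\im s_\mu|\le C|H|,\qquad
 \im(V'-s_\mu)\ge c|H|.
\end{equation}

The same holds for $V_b:=(1-b)\,2x^2+bV$, uniformly in $b\in[0,1]$.
\end{lemma}

The proof is in the Appendix. We fix this $\delta$ and set
$J:=[-1-\delta,1+\delta]$.

Now replace $e^{-nV}$ in \eqref{UE} by an arbitrary weight $w\ge0$ with finite
moments. The points form a determinantal process whose kernel $K$ is the
orthogonal projection of $L^2(\R)$ onto
$\mathcal H=\{P\sqrt w:\deg P<n\}$ (see \cite{D99}). Their one-point density
is $K(x,x)=\max_P|P(x)|^2w(x)/\int|P|^2w$, and for bounded $\phi$,
\begin{equation}\label{det}
 \Var\sum_k\phi(x_k)=\|(1-K)\phi K\|_{HS}^2,\qquad
 \E\prod_k(1+\phi(x_k))=\det(1+K\phi K).
\end{equation}
Since $K$ has rank $n$, the variance is at most $n\sup_{\{w>0\}}|\phi|^2$.
Since $1+y\le e^y$, the second formula gives, for bounded real $\phi$,
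\begin{equation}\label{exp}
 \log\E\, e^{\sum_k\phi(x_k)}\le\int(e^{\phi(x)}-1)K(x,x)\,dx .
\end{equation}

The next lemma is the key to the proof.

\begin{lemma}\label{Var}
For every weight $w$, every $n$ and every $z\notin\R$,
\[
 \Var S(z)\le\frac1{4(\im z)^2}.
\]
\end{lemma}

\begin{proof}
The function $\phi(x)=(\bar z-x)/(z-x)=1-2\ii(\im z)r_z(x)$ has modulus one on
$\R$. Multiplication by $\phi$ maps the hyperplane
$\{P\sqrt w\in\mathcal H:P(z)=0\}$ into $\mathcal H$. Hence $(1-K)\phi K$ is a
contraction of rank at most one, and its Hilbert--Schmidt norm is at most one.
\end{proof}

To restrict the points to $J$ we use a form of the classical Mhaskar--Saff
inequality for weighted polynomials (cf.\ \cite{ST97}).

\begin{lemma}\label{Conf}
Let $w=e^{-nV+f}$ or $w=e^{-nV+f}\mathbf 1_J$, where $|f|\le1$. Then
$K(x,x)\le Ce^{-cn(|x|-1)^2}$ for $|x|\ge1+\delta$.
\end{lemma}

\begin{proof}
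By \eqref{EL}, $U(x):=V(x)-2\int\log|x-y|\,d\mu(y)$ is constant on $[-1,1]$
and has derivative $hR$ outside. So $U(x)-U(0)\ge c(|x|-1)^2$ for $|x|>1$. If
$\deg P<n$, then $F(z)=P(z)\exp(-n\int\log(z-y)\,d\mu(y))$ is analytic off
$[-1,1]$ and vanishes at infinity. On $\R$, from either side,
$|F|^2=|P|^2e^{-nV+nU}$. Cauchy's formula gives
$|F(x)|\le(\pi\delta)^{-1}\int_{-1}^1|F|$ for $|x|\ge1+\delta$. By the
Cauchy--Schwarz inequality,
\[
 |P(x)|^2e^{-nV(x)}\le Ce^{-n(U(x)-U(0))}\int_{-1}^1|P|^2e^{-nV}.
\]
The extremal formula for $K(x,x)$ now gives the claim.
\end{proof}

For real $f\in C^1(J)$ with $|f|\le1$, let $\PP_f$ be the ensemble with weight
$e^{-nV+f}\mathbf 1_J$. Then $\PP_0$ is $\PP$ conditioned on all points lying
in $J$. By Lemma \ref{Conf},
\begin{equation}\label{TV}
 |\PP(A)-\PP_0(A)|\le Ce^{-cn}\qquad\text{for every event }A.
\end{equation}
Let $\nu=n^{-1}K(x,x)\,dx$ be the mean empirical measure under $\PP_f$, and put
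\[
 u(z):=n\big(s_\nu(z)-s_\mu(z)\big),\qquad T(z):=\int f'r_z\,d\nu .
\]

\begin{lemma}[Loop equation]\label{LoopEq}
On $\Omega\setminus J$ we have
\begin{equation}\label{loop}
 (V'-s_\mu-s_\nu)\,u=Hu-\frac{u^2}{n}=D+T+\cE,
\end{equation}
where $D$ is analytic in all of $\Omega$, and
\[
 |\cE(z)|\le C\ \text{ if }\dist(z,J)\ge\delta,\qquad
 |\cE(z)|\le C+\frac1{n(\im z)^2}\ \text{ if }|\re z|\le1 .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the symmetric joint density on $J^n$. Integrate
$\sum_k\partial_{x_k}(r_z(x_k)\Pi)$ over $J^n$. Since $r_z'=r_z^2$ and
$r_z(x)-r_z(y)=(x-y)r_z(x)r_z(y)$, the result is
\[
 \E_fS(z)^2-n^2\int V'r_z\,d\nu+nT(z)
 =\big[r_z(x)K(x,x)\big]_{x=-1-\delta}^{x=1+\delta}.
\]
Write $\E_fS^2=n^2s_\nu^2+\E_f(S-\E_fS)^2$ and divide by $n$. This gives
\eqref{loop} with
\begin{align*}
 D(z)&=n\int\frac{V'(z)-V'(x)}{z-x}\,d\nu(x)+n\big(s_\mu^2-V's_\mu\big)(z),\\
 n\cE(z)&=\E_f\big(S(z)-\E_fS(z)\big)^2
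 -\big[r_z(x)K(x,x)\big]_{x=-1-\delta}^{x=1+\delta}.
\end{align*}
The function $D$ is analytic because
$4(s_\mu^2-V's_\mu)=(z^2-1)h^2-V'^2$ by \eqref{EL}. In both regions $z$ is at
distance at least $\delta$ from the endpoints of $J$, so the boundary term is
bounded by Lemma \ref{Conf}. Finally, $\Var S(z)\le n/\delta^2$ in the first
region, and Lemma \ref{Var} applies in the second.
\end{proof}

\section{Asymptotics of Stieltjes transforms}\label{Asy}

Let $\kappa=\kappa_n\to\infty$ with $\kappa\le n$. We shall take $\kappa=n$ in
the bulk and $\kappa=k$ at the edge. Set
\[
 \ell:=\Big(\frac\kappa n\Big)^{2/3},\qquad
 \sigma:=\sqrt{\frac{\log\kappa}{2\pi^2}},\qquad L:=\sqrt\sigma,\qquad
 \ve:=\frac{L}{n\sqrt\ell}=\frac{L\ell}{\kappa}\ll\ell .
\]
Call a sequence $t=t(n)$ \emph{admissible} if $t\ge-1+c$ and $1-t\asymp\ell$.
Then $\rho(t)\asymp\sqrt\ell$, so $\ve$ is about $L$ eigenvalue spacings.

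Fix admissible $t_1,\dots,t_p$ for which the limits
\begin{equation}\label{Lambda}
 \Lambda_{ij}=1-\lim_{n\to\infty}
 \frac{\log(1+n\sqrt\ell\,|t_i-t_j|)}{\log\kappa}
\end{equation}
exist. Put $z_j=t_j+\ii\ve$ and
\[
 f_j(x):=\frac12+\frac1\pi\arctan\frac{x-t_j}{\ve},\qquad
 f_j'=-\frac1\pi\im r_{z_j}=\frac\ve\pi|r_{z_j}|^2 .
\]
In this section $f=\sum_j\lambda_jf_j$, with real $\lambda_j$ and
$\sum_j|\lambda_j|\le1$. All estimates are uniform in $\lambda$. We first bound
$u$ away from the spectrum, and then close to it.

\begin{lemma}\label{Global}
Let $q:=1+\int|f'|\,d\nu$. Then $|D(z)|\le Cq$ if $\dist(z,[-1,1])\le2\delta$,
and $|u(z)|\le Cq|z|^{-2}$ if $\dist(z,[-1,1])\ge2\delta$.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the curves at distance $2\delta$ and $3\delta$
from $[-1,1]$, and let $\omega=\max_\Gamma|u|$. The function $u$ is analytic
off $J$ and is $\cO(z^{-2})$ at infinity. By the maximum principle,
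$|u(z)|\le C\omega|z|^{-2}$ on and outside $\Gamma$. Hence \eqref{loop} gives
\[
 |Ru-D/h|\le C(q+\omega^2/n)\qquad\text{on }\Gamma\cup\Gamma'.
\]
Now $Ru$ is analytic off $J$ and vanishes at infinity, while $D/h$ is analytic
in $\Omega$. So for $z$ on or inside $\Gamma$,
\[
 \frac{D(z)}{h(z)}=\frac1{2\pi\ii}\oint_{\Gamma'}
 \frac{(D/h-Ru)(\zeta)}{\zeta-z}\,d\zeta=\cO(q+\omega^2/n).
\]
Combining the last two displays on $\Gamma$ yields
$\omega\le C_0(q+\omega^2/n)$. In particular,
\begin{equation}\label{gap}
 \omega\le\frac n{2C_0}\quad\Longrightarrow\quad\omega\le2C_0q,
\end{equation}
and it remains to check the left-hand inequality.

Replace $(V,f)$ by $(V_b,bf)$, $0\le b\le1$. Then \eqref{gap} holds with one
constant $C_0$ for all $b$, and $q\le1+1/\ve\le1+n/L\ll n$. So $\omega$, which
is continuous in $b$, never equals $n/(2C_0)$. At $b=0$ we have the GUE
conditioned to $J$, and $\omega\ll n$ by Wigner's semicircle law and
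\eqref{TV}. Thus $\omega<n/(2C_0)$ at $b=1$ too.
\end{proof}

Let $\Sigma:=\{t_i+\ii\eta:\ i\le p,\ \ve\le\eta\le2\delta\}$, and write
$\eta=\im z$. On $\Sigma$ we have $|H|\asymp\sqrt{\ell+\eta}$ and
$1/(n\eta)\le\sqrt\ell/L$.

\begin{lemma}\label{Local}
We have $q\le C$. Moreover, on $\Sigma$,
\begin{equation}\label{local}
 |u|\le\frac C\eta,\qquad |\im s_\nu|\le C|H|,\qquad
 Hu=T+\cO\Big(1+\frac1{n\eta^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B=\max_j|\im s_\nu(z_j)|$. Then $\int|f'|\,d\nu\le B$, so $q\le1+B$ and
$|T|\le B/\eta$. Since $\im s_\nu<0$ on $\Sigma$, \eqref{sign} gives
\[
 |V'-s_\mu-s_\nu|\ge c|H|+|\im s_\nu|.
\]
By \eqref{loop} and Lemma \ref{Global}, it follows that on $\Sigma$
\begin{equation}\label{stab}
 (|H|+|\im s_\nu|)\,|u|\le C\Big(1+\frac B\eta+\frac1{n\eta^2}\Big)
 \le\frac{C(|H|+B)}{\eta}.
\end{equation}
At a point $z_j$ where $B$ is attained, this reads $|u(z_j)|\le C/\ve$. Hence
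$B\le|\im s_\mu(z_j)|+C/(n\ve)\le C\sqrt\ell$. Thus $q\le C$, and
\eqref{stab} gives $|u|\le C/\eta$ on all of $\Sigma$. The second estimate in
\eqref{local} follows from $s_\nu=s_\mu+u/n$ and \eqref{sign}. The third
follows from \eqref{loop}.
\end{proof}

We can now compute the tilted means.

\begin{proposition}\label{Mean}
For each $i\le p$,
\[
 \E_f\cL(f_i)=\sigma^2\sum_j\lambda_j\big(\Lambda_{ij}+o(1)\big)+\cO(1).
\]
\end{proposition}

\begin{proof}
Write $z=t_i+\ii\eta$. Since
$\partial_\eta\arctan\frac{x-t_i}{\eta}=\re r_z(x)$,
\[
 \E_f\cL(f_i)=-\frac1\pi\int_\ve^\infty\re u(z)\,d\eta .
\]
The range $\eta\ge2\delta$ contributes $\cO(1)$ by Lemma \ref{Global}. So does
the error term in \eqref{local}, because
\[
 \int_\ve^{2\delta}\Big(1+\frac1{n\eta^2}\Big)\frac{d\eta}{\sqrt{\ell+\eta}}
 \le C+\frac1L .
\]
With $T_j(z):=\int f_j'r_z\,d\nu$, it therefore suffices to prove
\begin{equation}\label{goal}
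 -\int_\ve^{2\delta}\re\frac{T_j(z)}{H(z)}\,d\eta
 =\frac{\log\kappa}{2\pi}\big(\Lambda_{ij}+o(1)\big).
\end{equation}

We have $R(z)-R(t_j)=(z^2-t_j^2)/(R(z)+R(t_j))$, and the denominator has
imaginary part at least $c\sqrt\ell$. Hence
\begin{equation}\label{Lip}
 |H(z)-H(t_j)|\le C|z-t_j|/\sqrt\ell,\qquad z\in\Sigma .
\end{equation}
By \eqref{EL}, \eqref{local} and \eqref{Lip},
\[
 \int f_j'\,d\nu=-\frac1\pi\im s_\nu(z_j)
 =\frac1{2\pi}\im H(z_j)+\cO\Big(\ve+\frac1{n\ve}\Big)
 =(1+o(1))\rho(t_j).
\]
Next, the identity $(z-\bar z_j)r_z(x)=1-(\bar z_j-x)r_z(x)$ gives
\[
 (z-\bar z_j)T_j(z)=\int f_j'\,d\nu-\frac\ve\pi\int r_{z_j}r_z\,d\nu .
\]
Since $\int|r_z|^2d\nu=|\im s_\nu(z)|/\eta$, the Cauchy--Schwarz inequality and
\eqref{local} bound the last term by $C|H(z)|\sqrt{\ve/\eta}$. Therefore
\begin{equation}\label{T}
 \frac{T_j(z)}{H(z)}=\frac{1+o(1)}{2\pi\ii\,(z-\bar z_j)}\,
 \frac{H(t_j)}{H(z)}+\cO\big(\ve^{1/2}\eta^{-3/2}\big),
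\end{equation}
where the factor $1+o(1)$ is real and independent of $z$.

The error in \eqref{T} integrates to $\cO(1)$. For $\eta\ge\delta\ell$ the main
term is $\cO(\ell^{1/2}\eta^{-3/2})$, which also integrates to $\cO(1)$. For
$\eta\le\delta\ell$ we replace $H(t_j)/H(z)$ by $1$. By \eqref{Lip} and
$|z-t_j|\le|z-\bar z_j|$, this changes the integrand by $\cO(1/\ell)$, and so
the integral by $\cO(1)$. With $\Delta=|t_i-t_j|\le C\ell$, what remains is
\begin{align*}
 -\int_\ve^{\delta\ell}\re\frac{1}{2\pi\ii\,(z-\bar z_j)}\,d\eta
 &=\frac1{4\pi}\log\frac{\Delta^2+(\delta\ell+\ve)^2}{\Delta^2+4\ve^2}\\
 &=\frac1{2\pi}\log\frac{\kappa}{L+n\sqrt\ell\,\Delta}+\cO(1).
\end{align*}
Since $\log L\ll\log\kappa$, this proves \eqref{goal}.
\end{proof}

\section{Gaussian fluctuations}\label{Gauss}

\subsection{Counting statistics}

We keep the setting of Section \ref{Asy} and let $1\le\gamma_n\ll\sigma$. The
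case $\gamma_n=1$ gives the central limit theorems, and the case
$\gamma_n\to\infty$ is used in Section \ref{Mod}.

\begin{proposition}\label{Laplace}
For every $v\in\R^p$,
\begin{equation}\label{lap}
 \frac1{\gamma_n^2}\log\E_0\exp\Big(\frac{\gamma_n}\sigma
 \sum_jv_j\cL(f_j)\Big)\longrightarrow\frac12\sum_{i,j}\Lambda_{ij}v_iv_j .
\end{equation}
For every $a>0$ and $j\le p$,
\begin{equation}\label{smooth}
 \PP_0\big(|\cN(t_j)-\cL(f_j)|>a\gamma_n\sigma\big)
 \le2e^{CL-a\gamma_n\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\lambda=\gamma_nv/\sigma$, which tends to $0$. By Proposition
\ref{Mean},
\[
 \log\E_0e^{\cL(f)}=\int_0^1\E_{bf}\cL(f)\,db
 =\frac{\gamma_n^2}2\Big(\sum_{i,j}\Lambda_{ij}v_iv_j+o(1)\Big)
 +\cO\Big(\frac{\gamma_n}\sigma\Big),
\]
which is \eqref{lap}.

Now take $\lambda=0$. Put $\phi=\mathbf 1_{(t_j,\infty)}-f_j$ and
$y=(x-t_j)/\ve$. Then
\[
 \phi(x)=\frac1\pi\arctan\frac1y\quad(y\ne0),\qquad
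 \ve r_{z_j}(x)=-\frac{y+\ii}{1+y^2}.
\]
So both $\pm\phi$ and $e^{\pm\phi}-1$ have the form
$\mp\frac\ve\pi\re r_{z_j}+\cO(\ve|\im r_{z_j}|)$. By \eqref{exp},
\eqref{sign} and \eqref{local},
\[
 \log\E_0e^{\pm\cL(\phi)}\le\ve|u(z_j)|
 +Cn\ve\big(|\im s_\nu(z_j)|+|\im s_\mu(z_j)|\big)\le CL .
\]
Markov's inequality gives \eqref{smooth}.
\end{proof}

We turn to the eigenvalues. For an index $k$ with $k\ge cn$ and
$n-k\asymp\kappa$, set
\[
 W_k:=\frac{n\rho(\tau_k)}{\sigma}(x_k-\tau_k).
\]
Since $1-G(t)\asymp(1-t)^{3/2}$, the point $\tau_k$ is admissible. For fixed
$y\in\R$ let $t=\tau_k+y\gamma_n\sigma/(n\rho(\tau_k))$. Then
$|t-\tau_k|\le C\sigma^2\ell/\kappa\ll\ell$. So $t$ is admissible, and
$\rho=(1+o(1))\rho(\tau_k)$ between $\tau_k$ and $t$. Also, $x_k\le t$ exactly
when at most $n-k$ points exceed $t$. Hence
\begin{equation}\label{dual}
 \{W_k\le\gamma_ny\}=\{\cN(t)\le nG(t)-k\},\qquad
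 nG(t)-k=\gamma_n\sigma\,(y+o(1)).
\end{equation}

\begin{proposition}\label{CLT}
Let $k_j\ge cn$ and $n-k_j\asymp\kappa$ for $j\le p$, and suppose that the
limits
\begin{equation}\label{Lambda2}
 \Lambda_{ij}=1-\lim_{n\to\infty}\frac{\log(1+|k_i-k_j|)}{\log\kappa}
\end{equation}
exist. Then $(W_{k_j})_{j\le p}\to N(0,\Lambda)$ in distribution under $\PP$.
\end{proposition}

\begin{proof}
Take $\gamma_n=1$. Fix $y_1,\dots,y_p$, and let $t_j$ be the point attached
above to $(k_j,y_j)$. Since $\rho\asymp\sqrt\ell$ between $t_i$ and $t_j$,
\[
 n\sqrt\ell\,|t_i-t_j|\asymp n|G(t_i)-G(t_j)|=|k_i-k_j|+\cO(\sigma).
\]
So \eqref{Lambda} holds with the matrix \eqref{Lambda2}. By \eqref{lap}, the
Laplace transform of $(\cL(f_j)/\sigma)_j$ under $\PP_0$ converges everywhere
to that of $N(0,\Lambda)$, and this implies convergence in distribution. By
\eqref{smooth}, $L\ll\sigma$ and \eqref{TV}, the vector $(\cN(t_j)/\sigma)_j$
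has the same limit under $\PP$. The limiting distribution function is
continuous, because $\Lambda_{jj}=1$. By \eqref{dual},
$\PP(W_{k_j}\le y_j\text{ for all }j)$ converges to its value at
$(y_1,\dots,y_p)$.
\end{proof}

\subsection{Bulk case}

\begin{proof}[Proof of Theorem \ref{Bulk}]
Apply Proposition \ref{CLT} with $\kappa=n$, so that $W_k=X_{n,k}$. In $(ii)$,
summing the gaps gives
$\log(k_i-k_j)/\log n\to\max_{i\le l<j}\theta_l$ for $i<j$.
\end{proof}

\subsection{Edge case}

\begin{proof}[Proof of Theorem \ref{Edge}]
The substitution $x=1-(1-t)y$ gives
\begin{equation}\label{a}
 \wt a(t)=\frac1{2\pi}\int_0^1\sqrt{y\,(2-(1-t)y)}\;h(1-(1-t)y)\,dy .
\end{equation}
So $\wt a$ is Lipschitz on $[0,1]$, uniformly in $n$, and
$\wt a(1)=\frac{\sqrt2}{3\pi}h(1)$. Hence
\begin{equation}\label{alpha}
 \alpha_k-a_1=\cO\big((k/n)^{2/3}\big)+\cO\big(n^{-1/(2m)}\big).
\end{equation}
The last term occurs only in the Freud case, where it comes from \eqref{hn}.
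In particular $\alpha_k\to a_1$.

Take $\kappa=k$. We have $1-\tau_{n-k}=(k/(\alpha_kn))^{2/3}$, and so
$\rho(\tau_{n-k})=(1+o(1))\frac32a_1^{2/3}(k/n)^{1/3}$. Therefore, for any
sequence $\alpha\to a_1$,
\begin{equation}\label{YW}
 Y_{n,k}(\alpha)=(1+o(1))\,W_{n-k}
 +\frac{3k}{2\sigma}\Big(1-\Big(\frac{\alpha}{\alpha_k}\Big)^{2/3}\Big),
\end{equation}
where $o(1)$ is deterministic. For $\alpha=\alpha_k$ the last term vanishes,
and Proposition \ref{CLT} gives $(i)$.

In $(ii)$ we have $k_i/k_1\to1$ and
$\log(k_j-k_i)/\log k_1\to\vartheta^{-1}\max_{i\le l<j}\theta_l$ for $i<j$.
So the claim follows from \eqref{YW} and Proposition \ref{CLT}, applied to the
indices $n-k_i$ with $\kappa=k_1$.

For $\alpha=a_1$, the limit law is unchanged if and only if the last term in
\eqref{YW} tends to $0$, that is, if and only if \eqref{cond} holds. The
sufficient conditions in $(iii)$ follow from \eqref{alpha}.
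\end{proof}

For the GUE we have $h=4$, and \eqref{a} gives
$\wt a(t)=a_1\big(1-\frac3{20}(1-t)+\cO((1-t)^2)\big)$. With
$k=\lfloor\sqrt n\rfloor$ and $\alpha=a_1$, the last term of \eqref{YW} is then
negative and of order $n^{1/6}/\sqrt{\log n}$. This proves the assertion in
Remark \ref{false}.

\section{Moderate deviations}\label{Mod}

Let $1\ll\gamma_n\ll\sigma$. Random variables $\Xi_n$ satisfy the
$LDP(\gamma_n^2,x^2/2)$ if and only if
\begin{equation}\label{tail}
 \gamma_n^{-2}\log\mathrm{Prob}(\pm\Xi_n>y)\longrightarrow-y^2/2
 \qquad\text{for all }y>0\text{ and both signs.}
\end{equation}
Necessity is clear. For sufficiency, a closed set not containing $0$ lies in
the union of two tails, which gives the upper bound. The probability of an
interval on one side of $0$ is a difference of two tails of different
exponential orders, which gives the lower bound. By monotonicity,
\eqref{tail} persists if $y$ is replaced by $y+o(1)$ on the left, or $>$ by
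$\ge$.

\begin{proof}[Proof of Theorem \ref{MDP}]
Take $p=1$ and any admissible $t_1$. The G\"artner--Ellis theorem
\cite[Theorem 2.3.6]{DZ98} gives the $LDP(\gamma_n^2,x^2/2)$ for $\Xi_n$
whenever $\gamma_n^{-2}\log\E e^{\gamma_n^2v\Xi_n}\to v^2/2$ for all real $v$.
So by \eqref{lap}, $\cL(f_1)/(\gamma_n\sigma)$ satisfies \eqref{tail} under
$\PP_0$. The right-hand sides of \eqref{smooth} and \eqref{TV} are eventually
smaller than $e^{-C\gamma_n^2}$ for every $C$. Hence
$\cN(t_1)/(\gamma_n\sigma)$ satisfies \eqref{tail} under $\PP$. As $t_1$ is
arbitrary, \eqref{dual} shows that $\gamma_n^{-1}W_k$ satisfies \eqref{tail}
whenever $k\ge cn$ and $n-k\asymp\kappa$. With $\kappa=n$ this is $(i)$.

For $(ii)$ take $\kappa=k$. Equation \eqref{def-t} is equivalent to
\[
 n(1-G(t))=k\Big(1-\frac{2\sigma\gamma_n\xi}{3k}\Big)^{3/2}
 =k+\cO(\sigma\gamma_n).
\]
It therefore has a unique solution, and
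$t-\tau_{n-k}=\cO(\sigma\gamma_n\ell/k)$. Since $\wt a$ is Lipschitz, the last
term of \eqref{YW} for $\alpha=\wt a(t)$ is $\cO(\gamma_n\ell)=o(\gamma_n)$.
So $\gamma_n^{-1}Y_{n,k}(\wt a(t))$ satisfies \eqref{tail}.

The same argument applies to $\alpha=a_1$ when
$k(\alpha_k-a_1)=o(\gamma_n\sigma)$. This condition is also necessary, by
\eqref{YW}, because a sequence satisfying \eqref{tail} tends to $0$ in
probability.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Eq}]
If $V$ is uniformly convex, \eqref{rho} gives $h\ge\inf V''$ on $\R$. In the
Freud case, the implicit function theorem applied to \eqref{MRS} gives
$c_n=n^{1/(2m)}+\cO(1)$ and $d_n=\cO(1)$ (see
\cite[Proposition 5.2]{DKMVZ99}). So the coefficients of $V$ differ from those
of $x^{2m}/(mA_m)$ by $\cO(n^{-1/(2m)})$. Since
$\frac1\pi\int_{-1}^1y^{2j}(1-y^2)^{-1/2}dy=A_j$, we have, coefficient by
coefficient,
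\begin{equation}\label{hn}
 h(x)=\frac2{A_m}\sum_{j=0}^{m-1}A_{m-1-j}\,x^{2j}+\cO\big(n^{-1/(2m)}\big).
\end{equation}
As $h$ has degree $2m-2$, again $h\ge c$ on $\R$.

In both cases $V$ and $h$ are analytic and uniformly bounded on a fixed complex
neighborhood of $[-1,1]$. For small $\delta$ this gives the bounds in $(i)$,
and also $|\arg h|\le\pi/8$ on $\Omega$.

From \eqref{rho} and
$\frac1\pi\int_{-1}^1r_z(y)(1-y^2)^{-1/2}dy=1/R(z)$ we obtain
\[
 V'(z)-h(z)R(z)=\frac{R(z)}\pi\int_{-1}^1\frac{V'(y)\,dy}{(z-y)\sqrt{1-y^2}} .
\]
The right-hand side is analytic off $[-1,1]$, and equals $2/z+\cO(z^{-2})$ at
infinity by \eqref{MRS}. The left-hand side is bounded near $[-1,1]$ and has
jump $-4\pi\ii\rho$ across it. By Cauchy's formula both sides equal $2s_\mu$.
This proves \eqref{EL} and confirms that $\mu$ has mass one.

Now let $z$ be as in $(ii)$. Then $|R|^2=|z-1||z+1|\asymp1-t^2+\eta$, and
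\[
 \arg R=\tfrac12\big(\arg(z-1)+\arg(z+1)\big)\in[\pi/4,3\pi/4].
\]
Hence $\im H\ge|H|\sin(\pi/8)$. On the other hand
$|\im V'|\le C\eta\le C\sqrt\delta\,|H|$, with $C$ independent of $\delta$.
Since $s_\mu=(V'-H)/2$ and $V'-s_\mu=(V'+H)/2$, we get \eqref{sign} for small
$\delta$.

Finally, $V_b$ satisfies \eqref{MRS}, and its function $h$ is $4(1-b)+bh$. So
all of the above is uniform in $b$.
\end{proof}

\end{document}
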